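\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\title{Blow-up and sharp lifespan for small sign-changing solutions\\
of the Fujita equation with vanishing moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
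We study small sign-changing solutions of
\[
u_t-\Delta u=|u|^{p-1}u\quad\text{in }(0,T)\times\R^n,\qquad 1<p\le 1+\frac2n,
\]
with no symmetry assumption. Put $p_k=1+\frac2{n+k}$ and
$\gamma_k=\frac1{p-1}-\frac{n+k}2$. We prove that if $(1+|x|)^ku_0$ is
integrable and some moment of $u_0$ of order at most $k$ is nonzero, then the
solution with datum $\eps u_0$ blows up for all small $\eps>0$ whenever
$p\le p_k$, and
\[
T(\eps u_0)\le
\begin{cases}
C\eps^{-1/\gamma_k},&1<p<p_k,\\
\exp\bigl(C\eps^{-(p-1)}\bigr),&p=p_k.
\end{cases}
\]
For $n\ge2$ the range of $p$ and both bounds are optimal for every $k$.
Without sign or symmetry conditions, such a theorem was known for $k=0$, $p<p_0$
(Dickstein) and for $k=1$, $p<1+\frac1{n+1}$ (Ghoul). It follows that the
one-dimensional exponents of Mizoguchi and Yanagida have a small-data
counterpart in every dimension.

We then classify all small localized data. For $p_{k+1}<p\le p_k$ the solution
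is global exactly when the datum lies on a Lipschitz manifold of codimension
$\binom{n+k}{k}$. Off this manifold, the lifespan is determined from both
sides by finitely many nonlinear moments. For data of zero mass we also give
explicit lifespan laws.

The main tool is a blow-up criterion for the difference of two solutions,
based on an indefinite quadratic form and a weighted energy in similarity
variables.
\end{abstract}

\noindent\textbf{Keywords.}
Fujita equation; sign-changing solution; vanishing moments; small-data blow-up;
lifespan; stable manifold.

\medskip
\noindent\textbf{MSC 2020.}
35K58, 35B44, 35B33, 37L10.

\tableofcontents

\section{Introduction and main results}

\subsection{Historical background}

This paper concerns the Cauchy problem
\begin{equation}
\begin{cases}
u_t-\Delta u=f(u):=|u|^{p-1}u,&(t,x)\in(0,T)\times\R^n,\\
u(0,x)=\phi(x),&x\in\R^n,
\end{cases}
\label{eq:problem}
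\end{equation}
with $n\ge1$, $p>1$ and a small real-valued datum $\phi\in C_0(\R^n)$. We write
$T(\phi)$ for the maximal existence time. Often $\phi=\eps u_0$, where $u_0$ is
fixed and $\eps\downarrow0$.

Nonnegative data are well understood. By the work of Fujita \cite{Fujita},
Hayakawa \cite{Hayakawa} and Sugitani \cite{Sugitani}, every nonzero
$\phi\ge0$ has $T(\phi)<\infty$ if $p\le1+2/n$, and small localized data give
global solutions for larger $p$. Lee and Ni \cite{LeeNi} found the order of
$T(\eps u_0)$.

When the datum changes sign, the Fujita exponent is only the first member of
the sequence
\[
p_k:=1+\frac2{n+k},\qquad k=0,1,2,\dots
\]
For $n=1$, Mizoguchi and Yanagida \cite{MY1,MY2} showed that data with $k$ sign
changes blow up if $p\le p_k$ and can give global solutions if $p>p_k$. Their
proof uses the monotonicity of the number of sign changes, which is a
one-dimensional property. In higher dimensions the numbers $p_k$ are the
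critical exponents for positive solutions in certain cones \cite{LevineMeier}.
They also occur in the description of global sign-changing patterns by
Galaktionov, Mitidieri and Pohozaev \cite{GMP}. Mizoguchi, Ninomiya and
Yanagida \cite{MNY} used the dynamics near the zero solution to construct
small solutions that blow up with both signs.

The question whether a \emph{given} small sign-changing datum blows up was
taken up by Dickstein \cite{Dickstein}. He proved that $T(\eps u_0)<\infty$ for
small $\eps$ if $p<p_0$, $u_0\in L^1$ and $\int u_0\ne0$. Smallness cannot be
dropped, because Cazenave, Dickstein and Weissler \cite{CDW} found global
solutions with nonzero initial mass. Ghoul \cite{Ghoul1} extended Dickstein's
theorem to data with zero mass and nonzero first moment in the range
\[
1<p<p_*:=1+\frac1{n+1},
\]
which is half of the interval $(1,p_1)$; see also \cite{Ghoul2}. Tayachi and
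Weissler \cite{TW1} reached $p<p_k$, for $k\le n$, when $u_0$ is odd in each of
$x_1,\dots,x_k$ and $\int x_1\cdots x_k\,u_0\ne0$. Further lifespan estimates
for antisymmetric data are given in \cite{TW2}.

These proofs rescale the datum so that it converges to a derivative of the
Dirac mass. The obstacle to going further is that the nonlinearity does not
preserve vanishing moments. It creates moments of lower order, which grow
faster under the rescaling, so that the rescaled solutions need not converge.
Antisymmetry suppresses these moments. For the equation with source $|u|^p$,
Torebek \cite{Torebek} showed that a generated mass of order $\eps^p$ overtakes
an initial dipole when $p>p_*$, and he computed the resulting lifespans. In that
equation the generated mass is positive. In \eqref{eq:problem} the generated
moments have no sign, and they may cancel each other or the moments of the
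datum.

Two questions therefore remain. Does a nonzero moment of order $k$ force
blow-up of all small multiples in the whole range $p\le p_k$, without symmetry?
More generally, which small localized data blow up, and at what time? We
answer both.

\subsection{Main results and notation}

For an integer $k\ge0$ let $X_k$ be the space of $\phi\in C_0(\R^n)$ with
\[
\|\phi\|_{X_k}:=\|\phi\|_\infty+\int_{\R^n}(1+|x|)^k|\phi(x)|\,dx<\infty,
\]
and collect the moments of order at most $k$ in the vector
\[
m_k(\phi):=\Bigl(\int_{\R^n}x^\alpha\phi(x)\,dx\Bigr)_{|\alpha|\le k}
\in\R^{\binom{n+k}{k}}.
\]
Set
\[
\gamma_k:=\frac1{p-1}-\frac{n+k}2,
\]
so that $\gamma_k\ge0$ exactly when $p\le p_k$. In that range we define
\[
\cL_k(r):=
\begin{cases}
r^{-1/\gamma_k},&p<p_k,\\
\exp\bigl(r^{-(p-1)}\bigr),&p=p_k,
\end{cases}
\qquad r>0,\qquad \cL_k(0):=\infty.
\]

\begin{theorem}[Blow-up from one nonzero moment]
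\label{thm:moment}
Let $n\ge1$ and $k\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $1<p\le p_k$, and let $u_0\in X_k$ satisfy $m_k(u_0)\ne0$. There are
$\eps_0,c>0$ such that
\[
T(\eps u_0)\le\cL_k(c\eps)<\infty\qquad\text{for }0<\eps<\eps_0.
\]
\item Let $u_0=Pe^{-|x|^2/4}$, where $P=\operatorname{Re}(x_1+ix_2)^k$ if
$n\ge2$, and $P=x^k$ if $n=1$ and $k\le1$. Then $m_k(u_0)\ne0$. For small
$\eps>0$ we have $T(\eps u_0)\ge\cL_k(C\eps)$ if $p\le p_k$, and
$T(\eps u_0)=\infty$ if $p>p_k$.
\end{enumerate}
\end{theorem}

Part (i) requires no more decay than is needed to define the moments. Part (ii)
is elementary and shows that part (i) is optimal.

\begin{corollary}[Sign changes along an algebraic hypersurface]
\label{cor:nodal}
Let $0\ne u_0\in X_k$, and suppose that $Pu_0\ge0$ for a nonzero polynomial $P$
of degree at most $k$. If $1<p\le p_k$, then $T(\eps u_0)<\infty$ for all small
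$\eps>0$. For $n\ge2$ the statement fails for every $p>p_k$.
\end{corollary}

Indeed $\int Pu_0>0$, so $m_k(u_0)\ne0$. On the line, the hypothesis says that
$u_0$ changes sign at most $k$ times. For small multiples of a datum in $\R^n$,
the degree of $P$ thus plays the role of the number of sign changes in
\cite{MY1,MY2}.

The next theorem is uniform over a ball of data. The intervals $(p_{k+1},p_k]$
cover the whole range $1<p\le1+2/n$.

\begin{theorem}[Classification of small data and sharp lifespan]
\label{thm:class}
Let $k\ge0$ and $p_{k+1}<p\le p_k$. There are constants $\delta_0,\theta,c,C>0$,
depending only on $n$ and $p$, and Lipschitz maps
$\cM_j:X_{k+1}\to\R^{\binom{n+j}{j}}$, $0\le j\le k$, such that the following
holds whenever $\|\phi\|_{X_{k+1}}\le\delta_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\cM_j(\phi)-m_j(\phi)|\le C\|\phi\|_{X_{k+1}}^{1+\theta}$ for
$0\le j\le k$.
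\item $T(\phi)=\infty$ if and only if $\cM_k(\phi)=0$, and then
\[
\|u(t)\|_\infty\le C\|\phi\|_{X_{k+1}}(1+t)^{-(n+k+1)/2}.
\]
The set $\{\cM_k=0\}$ is a Lipschitz graph over the subspace $\{m_k=0\}$, which
has codimension $\binom{n+k}{k}$.
\item The lifespan satisfies
\begin{equation}
\min_{0\le j\le k}\cL_j\bigl(C|\cM_j(\phi)|\bigr)
\le T(\phi)\le
\min_{0\le j\le k}\cL_j\bigl(c|\cM_j(\phi)|\bigr).
\label{eq:two-sided}
\end{equation}
\end{enumerate}
\end{theorem}

For data of zero mass the lifespan can often be read off from the linear flow,
through the quantity
\[
\mu(u_0):=\int_0^\infty\!\!\int_{\R^n}f\bigl(e^{t\Delta}u_0\bigr)\,dx\,dt.
\]

\begin{theorem}[Explicit laws for zero mass]
\label{thm:zero}
Let $1<p\le p_0$, $u_0\in X_2$ and $\int u_0=0$. The following holds for small
$\eps>0$, with constants depending on $n$, $p$ and $u_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\int x\,u_0\ne0$ and $p\le p_*$, then
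$T(\eps u_0)\asymp\eps^{-1/\gamma_1}$.
\item If $\int x\,u_0=0$ or $p>p_*$, then the integral $\mu(u_0)$ converges
absolutely. If $\mu(u_0)\ne0$, then
\[
\cL_0(C\eps^p)\le T(\eps u_0)\le\cL_0(c\eps^p).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the source $|u|^p$]
For $p\ne p_*$ the scales in Theorem \ref{thm:zero} are those found in
\cite{Torebek} for $|u|^p$. At $p=p_*$ the lifespan in \cite{Torebek} contains a
logarithmic factor. This factor is absent here, because an odd nonlinearity
maps a dipole to a function of zero mass.
\end{remark}

Table \ref{tab:comparison} places Theorem \ref{thm:moment} among the earlier
results.

\begin{table}[ht]
\centering
\caption{Conditions under which $T(\eps u_0)<\infty$ for small $\eps$.}
\label{tab:comparison}
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{4.4cm}|p{7.0cm}|p{2.5cm}}
\hline
Reference & Main condition on $u_0$ & Powers\\
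\hline
Mizoguchi--Yanagida \cite{MY1,MY2} & $n=1$, $k$ sign changes (any $\eps$) & $p\le p_k$\\
Dickstein \cite{Dickstein} & $\int u_0\ne0$ & $p<p_0$\\
Ghoul \cite{Ghoul1} & $\int u_0=0$, $\int x\,u_0\ne0$ & $p<1+\frac1{n+1}$\\
Tayachi--Weissler \cite{TW1} & $k\le n$, odd in $x_1,\dots,x_k$, $\int x_1\cdots x_ku_0\ne0$ & $p<p_k$\\
Theorem \ref{thm:moment} & any nonzero moment of order at most $k$ & $p\le p_k$\\
\hline
\end{tabular}
\end{table}

\begin{remark}[Method]
We do not follow the generated moments one by one. We first construct a small
solution $g$ whose datum differs from the given one by a polynomial times a
Gaussian. The difference of the two solutions solves a linear equation with a
nonnegative potential, and it has Gaussian decay even if $u_0$ does not. The
sign of the potential makes the difference grow, also when $p=p_k$. This growth
makes its energy negative, and blow-up follows.

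Several ingredients are classical. The weighted energy and its use for blow-up
are due to Escobedo and Kavian \cite{EK} and Kavian \cite{Kavian}, and the
concavity argument is due to Levine \cite{Levine}. Cone conditions of the kind
used in Lemma \ref{lem:cone} come from the theory of inertial manifolds
\cite{MS}. Invariant manifolds in similarity variables were constructed by Wayne
\cite{Wayne}.
\end{remark}

\section{Similarity variables: a relative blow-up criterion}

\subsection{Moment estimates for the linear flow}

Put $v(s,y)=e^{s/(p-1)}u(e^s-1,e^{s/2}y)$. Then \eqref{eq:problem} becomes
\begin{equation}
v_s=Lv+f(v),\qquad v(0)=\phi,\qquad
L:=\Delta+\frac12\,y\cdot\nabla+\frac1{p-1},
\label{eq:v}
\end{equation}
and the maximal existence time of $v$ is $\log(1+T(\phi))$. With the heat kernel
$G(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ we have
\begin{equation}
(e^{sL}\phi)(y)=e^{\gamma_0s}\int_{\R^n}G\bigl(1-e^{-s},y-e^{-s/2}x\bigr)\phi(x)\,dx.
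\label{eq:kernel}
\end{equation}
This is a positivity preserving, strongly continuous semigroup on each $X_\ell$.
Moreover,
\begin{equation}
\|f(\phi)-f(\psi)\|_{X_\ell}
\le p\max\{\|\phi\|_\infty,\|\psi\|_\infty\}^{p-1}\|\phi-\psi\|_{X_\ell}.
\label{eq:lip}
\end{equation}
Hence \eqref{eq:v} is locally well posed in $X_\ell$, and a solution can be
continued in $X_\ell$ as long as its supremum norm stays bounded. All solutions
below are mild solutions.

Let $K(y)=e^{|y|^2/4}$ and $H=L^2(K\,dy)$, with inner product
$\langle\cdot,\cdot\rangle$. By the Cauchy--Schwarz inequality, $H$ embeds in
$L^1((1+|y|)^\ell dy)$ for every $\ell$. The operator $L$ is self-adjoint in $H$
with compact resolvent, and it generates \eqref{eq:kernel} there. Its
eigenvalues are the numbers $\gamma_j$, with eigenfunctions
$\partial^\alpha K^{-1}$, $|\alpha|=j$; see \cite{EK}. The sum of the
eigenspaces for $\gamma_0,\dots,\gamma_j$ is
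\[
Y_j:=\{PK^{-1}:\ P\text{ a polynomial of degree at most }j\}.
\]
Let $\Pi_j\phi$ be the unique element of $Y_j$ with $m_j(\Pi_j\phi)=m_j(\phi)$.
Put $\Pi_j^\perp=I-\Pi_j$ and $\Pi_{-1}=0$. Then $\Pi_j$ is the orthogonal
projection onto $Y_j$ in $H$, and it is bounded on $X_\ell$ for $\ell\ge j$. It
commutes with $e^{sL}$, since the heat flow preserves the condition $m_j=0$. On
$Y_j$ the operator $e^{sL}$ is defined for all real $s$.

The next lemma is a form of the moment expansion in \cite{DZ}.

\begin{lemma}[Linear estimates]
\label{lem:linear}
Let $p>1$, $\ell\ge0$ and $\phi\in X_\ell$. Then
\begin{align}
\|e^{sL}\Pi_j\phi\|_{X_\ell}&\le Ce^{\gamma_js}\|\phi\|_{X_\ell},
&&s\le0,\quad 0\le j\le\ell,\label{eq:back}\\
\|e^{sL}\Pi_j^\perp\phi\|_{X_\ell}&\le Ce^{\gamma_{j+1}s}\|\phi\|_{X_\ell},
&&s\ge0,\quad -1\le j<\ell,\label{eq:gap}\\
\|e^{sL}\Pi_\ell^\perp\phi\|_{X_\ell}&\le Ce^{\gamma_\ell s}\|\phi\|_{X_\ell},
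&&s\ge0.\label{eq:nogap}
\end{align}
In addition, $e^{-\gamma_\ell s}\|e^{sL}\Pi_\ell^\perp\phi\|_{X_\ell}\to0$ as
$s\to\infty$.
\end{lemma}

\begin{proof}
The eigenvalues of $L$ on $Y_j$ are at least $\gamma_j$, which gives
\eqref{eq:back}. For the other claims we may assume $s\ge1$, so that
$\tau=1-e^{-s}\in[\frac12,1]$. For $-1\le j\le\ell$ put
\[
R_j(\xi):=G(\tau,\cdot-\xi)-\sum_{|\alpha|\le j}\frac{(-\xi)^\alpha}{\alpha!}\,
\partial^\alpha G(\tau,\cdot).
\]
Taylor's formula gives $\|R_j(\xi)\|_{X_\ell}\le C|\xi|^{j+1}$ for $|\xi|\le1$.
The triangle inequality gives $\|R_j(\xi)\|_{X_\ell}\le C|\xi|^\ell$ for
$|\xi|\ge1$. The moments of $\psi=\Pi_j^\perp\phi$ vanish up to order $j$, so
\eqref{eq:kernel} yields
\[
\|e^{sL}\psi\|_{X_\ell}\le
e^{\gamma_0s}\int_{\R^n}\|R_j(e^{-s/2}x)\|_{X_\ell}\,|\psi(x)|\,dx.
\]
If $j<\ell$, the norm under the integral is at most
$Ce^{-(j+1)s/2}(1+|x|)^\ell$, and \eqref{eq:gap} follows. If $j=\ell$, it is at
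most $Ce^{-\ell s/2}|x|^\ell\min\{1,e^{-s/2}|x|\}$. This gives \eqref{eq:nogap}
and, by dominated convergence, the last claim.
\end{proof}

For $0\le j\le\ell$, $0<S\le\infty$ and a continuous $X_\ell$-valued function
$h$, define
\begin{equation}
(\cG_{j,S}h)(s):=\int_0^se^{(s-\sigma)L}\Pi_j^\perp h(\sigma)\,d\sigma
-\int_s^Se^{(s-\sigma)L}\Pi_jh(\sigma)\,d\sigma,
\label{eq:green}
\end{equation}
whenever the last integral converges. The function $w=\cG_{j,S}h$ solves
$w_s=Lw+h$, and $w(0)\in Y_j$. Write
$[h]_\kappa:=\sup_{0\le s<S}e^{-\kappa s}\|h(s)\|_{X_\ell}$. By \eqref{eq:back}
and \eqref{eq:gap},
\begin{equation}
[\cG_{j,S}h]_\kappa\le C_\kappa[h]_\kappa
\qquad\text{if }j<\ell\text{ and }\gamma_{j+1}<\kappa<\gamma_j,
\label{eq:green-bound}
\end{equation}
with $C_\kappa$ independent of $S$.

All lower bounds for the lifespan will come from the following observation.

\begin{lemma}[Bootstrap]
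\label{lem:boot}
Let $B,\Lambda\ge0$ be continuous on $[0,S)$, and let $C_0>0$. If
\[
B(s)\le\Lambda(s)\exp\Bigl(C_0\int_0^sB^{p-1}\,d\sigma\Bigr)
\quad\text{and}\quad
C_0\int_0^S\Lambda^{p-1}\,ds\le2^{-p}\log2,
\]
then $B\le2\Lambda$ on $[0,S)$.
\end{lemma}

\begin{proof}
As long as $C_0\int_0^sB^{p-1}\le\log2$, we have $B\le2\Lambda$ and hence
$C_0\int_0^sB^{p-1}\le\frac12\log2$. The claim follows by continuity.
\end{proof}

We use it together with a direct consequence of the definition of $\cL_j$. If
$\gamma_j\ge0$, $r\ge0$, $A>0$ and $0\le S\le\log\cL_j(Ar)$, then
\begin{equation}
\sup_{0\le s\le S}re^{\gamma_js}\le\max\{r,A^{-1}\},
\qquad
\int_0^S(re^{\gamma_js})^{p-1}\,ds\le CA^{1-p}.
\label{eq:scale}
\end{equation}
For small $r$, a constant factor in front of $\cL_j(r)$ can be absorbed by
multiplying $r$ by a constant. In particular, bounds for $1+T$ and for $T$ are
interchangeable below.

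\subsection{An invariant cone}

If $v$ and $g$ solve \eqref{eq:v} on $[0,S]$, their difference $z=v-g$ solves
\begin{equation}
z_s=Lz+Vz,
\label{eq:z}
\end{equation}
where $V=\int_0^1f'(g+\tau z)\,d\tau$. This potential satisfies
\begin{equation}
2^{1-p}|z|^{p-1}\le V\le p\max\{|v|,|g|\}^{p-1}.
\label{eq:V}
\end{equation}

Suppose that $V$ is any bounded potential and that $z\in C([0,S];X_0)$ solves
\eqref{eq:z} with $z(0)\in Y_j$. The same linear problem has a solution in
$C([0,S];H)$, and the two coincide by uniqueness in $C([0,S];L^1)$. Maximal
regularity for self-adjoint operators then gives
\[
z\in H^1(0,S;H)\cap L^2(0,S;D(L)).
\]
Consequently the functionals of $z$ used below are absolutely continuous in
$s$, and the differential inequalities hold almost everywhere.

\begin{lemma}[Cone inequality]
\label{lem:cone}
Let $j\ge0$ and $0\le V\le\frac14$. Let $z\in C([0,S];X_0)$ solve \eqref{eq:z}
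with $0\ne z(0)\in Y_j$, and put
\[
a:=\|\Pi_jz\|_H,\qquad Q:=\|\Pi_jz\|_H^2-\|\Pi_j^\perp z\|_H^2.
\]
Then
\begin{equation}
Q'\ge2\gamma_jQ+\langle Vz,z\rangle.
\label{eq:cone}
\end{equation}
Moreover, with constants depending only on $n$, $p$ and $j$,
\begin{equation}
a(s)\ge a(0)e^{\gamma_js},\qquad
\|z\|_H\le\sqrt2\,a,\qquad |a'|\le Ca,\qquad
ca\le\|z\|_\infty\le Ca.
\label{eq:equiv}
\end{equation}
\end{lemma}

\begin{proof}
Write $z_1=\Pi_jz$, $z_2=\Pi_j^\perp z$ and $b=\|z_2\|_H$. In
$\frac12Q'=\langle z_s,z_1-z_2\rangle$ the mixed terms cancel, so
\[
\tfrac12Q'\ge\gamma_ja^2-\gamma_{j+1}b^2
+\langle Vz_1,z_1\rangle-\langle Vz_2,z_2\rangle.
\]
Since $z_1^2\ge\frac12z^2-z_2^2$, $V\ge0$ and $\gamma_j-\gamma_{j+1}=\frac12$,
we obtain
\[
\tfrac12Q'\ge\gamma_jQ+\tfrac12\langle Vz,z\rangle
+\bigl(\tfrac12-2\|V\|_\infty\bigr)b^2.
\]
This proves \eqref{eq:cone}. It follows that
$Q(s)\ge a(0)^2e^{2\gamma_js}>0$, which gives the first two claims in
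\eqref{eq:equiv}. The third follows from
$aa'=\langle Lz_1,z_1\rangle+\langle Vz,z_1\rangle$.

Let $(\psi_i)$ be an orthonormal basis of $Y_j$. Choose $R$ with
$\sum_i\|\psi_i\mathbf 1_{\{|y|>R\}}\|_H\le\frac12$. Then
\[
a\le\sum_i|\langle z,\psi_i\rangle|\le C\|z\|_\infty+\tfrac12\|z\|_H
\le C\|z\|_\infty+\tfrac1{\sqrt2}\,a,
\]
so $ca\le\|z\|_\infty$. For the reverse bound, positivity of the semigroup gives
$|z(s)|\le e^{(s-\sigma)/4}e^{(s-\sigma)L}|z(\sigma)|$ for $\sigma\le s$. If
$s\ge1$, then \eqref{eq:kernel} yields
$\|z(s)\|_\infty\le C\|z(s-1)\|_{L^1}\le Ca(s-1)$. If $s\le1$, then
$\|z(s)\|_\infty\le C\|z(0)\|_\infty\le Ca(0)$. In both cases $|a'|\le Ca$ gives
$\|z(s)\|_\infty\le Ca(s)$.
\end{proof}

\subsection{Blow-up relative to a small solution}

Every upper bound in the paper is derived from the next proposition.

\begin{proposition}[Relative blow-up criterion]
\label{prop:key}
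Let $k\ge0$ and $1<p\le p_k$, and let $\eta>0$ satisfy
$p(2\eta)^{p-1}\le\frac14$. There are $\delta,c_0,S_0>0$, depending only on
$n,p,k,\eta$, with the following property.

Let $z_0\in Y_k$ and $0<d\le\|z_0\|_H\le\delta$, and put
$S=\log\cL_k(c_0d)+S_0$. Let $g\in C([0,S];X_0)$ solve $g_s=Lg+f(g)$, and assume
that
\begin{equation}
\sup_{[0,S]}\beta+\int_0^S\beta\,ds\le\delta,
\qquad \beta(s):=\|g(s)\|_\infty^{p-1}.
\label{eq:small-g}
\end{equation}
Let $v$ be the solution with $v(0)=g(0)+z_0$, and let $S_{\max}$ be its maximal
existence time. Then there is $s_*\le\log\cL_k(c_0d)$ such that
\[
\|v-g\|_\infty\le\eta\ \text{ on }[0,s_*],
\qquad
s_*<S_{\max}\le s_*+S_0.
\]
\end{proposition}

\begin{proof}
The number $\delta\le1$ is chosen last, and no other constant depends on it. We
may assume $\|g\|_\infty\le\eta$ and $\|z_0\|_\infty<\eta$. Put $z=v-g$ and
\[
M:=\|z\|_H^2,\qquad N:=\int_{\R^n}|z|^{p+1}K\,dy,\qquad
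q:=-\langle Lz,z\rangle,\qquad \cE:=\frac q2-\frac N{p+1}.
\]
Every eigenfunction of $L$ lies in $L^{(p+1)/p}(K\,dy)$. H\"older's inequality
therefore gives
\begin{equation}
\|\Pi_iz\|_H\le C_iN^{1/(p+1)}\qquad\text{for each }i\ge0.
\label{eq:holder}
\end{equation}

\smallskip
\emph{Step 1: the difference reaches the size $\eta$.}
On an interval $[0,s]$ where $\|z\|_\infty\le\eta$, we have $V\le\frac14$, and
Lemma \ref{lem:cone} applies with $j=k$. By \eqref{eq:V}, \eqref{eq:cone} and
\eqref{eq:holder},
\begin{equation}
Q'\ge2^{1-p}N\ge ca^{p+1}\ge cQ^{(p+1)/2}.
\label{eq:riccati}
\end{equation}
If $\gamma_k>0$, then \eqref{eq:equiv} gives $de^{\gamma_ks}\le C\eta$. If
$\gamma_k=0$, then \eqref{eq:riccati} and $Q(0)\ge d^2$ give $s\le Cd^{1-p}$. In
both cases $s<\log\cL_k(c_0d)$ for a suitable $c_0$. The solution $v$ cannot
blow up while $\|z\|_\infty\le\eta$. Hence there is a first time
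$s_*<\min\{S_{\max},\log\cL_k(c_0d)\}$ with $\|z(s_*)\|_\infty=\eta$. By
\eqref{eq:equiv}, there is a constant $M_0$ such that
\begin{equation}
M+N\le M_0\qquad\text{on }[0,s_*].
\label{eq:M0}
\end{equation}

\smallskip
\emph{Step 2: the energy is negative at time $s_*$.}
Write
\[
z_s=Lz+f(z)+\cR,\qquad \cR:=f(g+z)-f(g)-f(z).
\]
Pointwise, $|\cR|\le C\max\{|g|,|z|\}^{p-1}\min\{|g|,|z|\}$. Since
$p\le1+2/n\le3$, this gives $\cR^2\le C|g|^{p-1}|z|^{p+1}$ where $|g|\le|z|$.
Elsewhere $\cR^2\le C|g|^{2(p-1)}z^2$. Thus
\begin{equation}
\|\cR\|_H^2\le C\beta\,(M+N).
\label{eq:error}
\end{equation}
Let $r=(p+3)/2$, so that $2<r<p+1$. Fix $\nu\in(0,\frac14)$ and $\vartheta>0$
with $r(1-2\nu)=2(1+\vartheta)$. From
$\cE'=-\|z_s\|_H^2+\langle\cR,z_s\rangle$ we obtain
\begin{equation}
\cE'\le-(1-\nu)\|z_s\|_H^2+C\beta\,(M+N).
\label{eq:energy}
\end{equation}
Both \eqref{eq:error} and \eqref{eq:energy} hold on all of
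$[0,S]\cap[0,S_{\max})$.

We have $a(0)\le\delta$, $a(s_*)\ge c\eta$ and $|a'|\le Ca$. For small $\delta$
it follows that $s_*\ge1$ and that $a\ge c$ on $[s_*-1,s_*]$. On this interval
\eqref{eq:riccati} and \eqref{eq:M0} give
\[
c\le Q'\le2\|z\|_H\|z_s\|_H\le C\|z_s\|_H.
\]
Now integrate \eqref{eq:energy} over $[0,s_*]$, using $\cE(0)\le C\delta^2$,
\eqref{eq:small-g} and \eqref{eq:M0}. We find $\cE(s_*)\le-c+C\delta$. Hence
there is a constant $e_0>0$ such that, for small $\delta$,
\[
\cE(s_*)\le-e_0.
\]

\smallskip
\emph{Step 3: two inequalities for $M$.}
We have $\frac12M'=-q+N+\langle\cR,z\rangle$, and
$|\langle\cR,z\rangle|\le C\sqrt\delta\,(M+N)$ by \eqref{eq:error}. Also
\[
-q+N=-2\cE+\frac{p-1}{p+1}N
=-r\cE+\frac{p-1}4\,q+\frac{p-1}{2(p+1)}N.
\]
Choose $i$ with $\gamma_{i+1}\le-1$. The spectral decomposition and
\eqref{eq:holder} give
$q\ge M-C\|\Pi_iz\|_H^2\ge M-CN^{2/(p+1)}$. By Young's inequality, for small
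$\delta$,
\begin{align}
\tfrac12M'&\ge-2\cE-C\sqrt\delta\,M,\label{eq:MA}\\
\tfrac12M'&\ge-r\cE+c_1(M+N)-C_1.\label{eq:MB}
\end{align}

\smallskip
\emph{Step 4: blow-up.}
Define
\[
C_2:=2\max\Bigl\{1,\frac{M_0}{e_0}\Bigr\},\qquad
S_1:=\frac{C_1}{c_1e_0},\qquad
S_0:=S_1+1+\frac{C_2(1+S_1)}{4\vartheta}.
\]
Suppose that $S_{\max}>s_*+S_0$. On $I=[s_*,s_*+S_0]\subset[0,S]$ put
\[
J(s):=e_0+\int_{s_*}^s\|z_\sigma\|_H^2\,d\sigma.
\]
By \eqref{eq:M0} and the Cauchy--Schwarz inequality,
\begin{equation}
M(s)\le2M_0+2(s-s_*)J(s)\le C_2(1+s-s_*)J(s).
\label{eq:MJ}
\end{equation}
As long as $\cE\le0$ on $[s_*,s]$, integration of \eqref{eq:MB} gives
\[
c_1\int_{s_*}^s(M+N)\,d\sigma\le\tfrac12M(s)+C_1S_0\le C(1+S_0)J(s).
\]
Inserting this in \eqref{eq:energy}, we get
$\cE(s)\le-(1-\nu)J(s)+C\delta(1+S_0)J(s)$. For small $\delta$, a continuity
argument therefore shows that
\begin{equation}
\cE\le-(1-2\nu)J\le-\tfrac12J\qquad\text{on }I.
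\label{eq:EJ}
\end{equation}
After decreasing $\delta$ once more, \eqref{eq:MA}, \eqref{eq:MJ} and
\eqref{eq:EJ} give $M'\ge J\ge e_0$ on $I$. Hence $c_1M\ge C_1$ for
$s\ge s_1:=s_*+S_1$. For such $s$, \eqref{eq:MB} and \eqref{eq:EJ} yield
$M'\ge4(1+\vartheta)J$, and so
\[
J'=\|z_s\|_H^2\ge\frac{(M')^2}{4M}\ge(1+\vartheta)\frac{M'}{M}\,J.
\]
Thus $JM^{-1-\vartheta}$ is nondecreasing for $s\ge s_1$, and
\[
(M^{-\vartheta})'\le-4\vartheta JM^{-1-\vartheta}
\le-4\vartheta J(s_1)M(s_1)^{-1-\vartheta}.
\]
Since $M^{-\vartheta}$ is positive on $[s_1,s_*+S_0]$, we conclude from
\eqref{eq:MJ} that
\[
S_0-S_1\le\frac{M(s_1)}{4\vartheta J(s_1)}\le\frac{C_2(1+S_1)}{4\vartheta}.
\]
This contradicts the definition of $S_0$.
\end{proof}

\section{One nonzero moment: proof of Theorem \ref{thm:moment}}

\subsection{The upper lifespan estimate}

Fix an admissible $\eta$ in Proposition \ref{prop:key}. Write
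$u_0=\psi+w$ with $\psi=\Pi_ku_0$. The hypothesis $m_k(u_0)\ne0$ means that
$\psi\ne0$. Put
\[
d:=\tfrac12\eps\|\psi\|_H,\qquad S:=\log\cL_k(c_0d)+S_0,\qquad
\chi(s):=\eps e^{\gamma_ks}.
\]
By the definition of $\cL_k$, there is a constant $A$, independent of small
$\eps$, such that
\[
\sup_{[0,S]}\chi^{p-1}\le A,\qquad\int_0^S\chi^{p-1}\,ds\le A.
\]
The constant $A$ is not small. Smallness comes instead from the function
$\omega(s):=e^{-\gamma_ks}\|e^{sL}w\|_{X_k}$, which is bounded and tends to zero
by Lemma \ref{lem:linear}.

Let $\rho\in(0,1)$. We have $\omega\le\rho$ outside a bounded interval that does
not depend on $\eps$. On that interval $\chi\to0$ uniformly as $\eps\to0$.
Hence, for $\eps<\eps_0(\rho)$ and $\alpha\in\{p-1,p\}$,
\begin{equation}
\sup_{[0,S]}\chi^{p-1}(\omega+\rho)^\alpha\le A(3\rho)^\alpha,\qquad
\int_0^S\chi^{p-1}(\omega+\rho)^\alpha\,ds\le A(3\rho)^\alpha.
\label{eq:omega}
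\end{equation}

Consider the map
\[
h\longmapsto\cG_{k,S}\,f\bigl(\eps e^{sL}w+h\bigr)
\]
on the set of $h\in C([0,S];X_k)$ with $\|h(s)\|_{X_k}\le\rho\chi(s)$, equipped
with the norm $\sup\|h\|_{X_k}/\chi$. On this set the argument of $f$ has norm
at most $\chi(\omega+\rho)$. By \eqref{eq:back} and \eqref{eq:nogap},
\[
\frac{\|(\cG_{k,S}F)(s)\|_{X_k}}{\chi(s)}\le
C\int_0^S\frac{\|F(\sigma)\|_{X_k}}{\chi(\sigma)}\,d\sigma.
\]
In view of \eqref{eq:lip} and \eqref{eq:omega}, the image of the map has norm at
most $CA(3\rho)^p$, and its Lipschitz constant is at most $CA(3\rho)^{p-1}$. For
small $\rho$ it is therefore a contraction of the set into itself. Let $h$ be
the fixed point.

The function $g=\eps e^{sL}w+h$ solves $g_s=Lg+f(g)$ on $[0,S]$. By
\eqref{eq:omega}, it satisfies \eqref{eq:small-g} if
$2A(3\rho)^{p-1}\le\delta$. Moreover,
\[
z_0:=\eps u_0-g(0)=\eps\psi-h(0)\in Y_k,\qquad \|h(0)\|_H\le C\rho\eps.
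\]
Choosing first $\rho$ and then $\eps$ small, we get
$d\le\|z_0\|_H\le\delta$. Proposition \ref{prop:key} gives
$\log(1+T(\eps u_0))\le S$, which proves part (i). \qed

\subsection{Optimality}

Let $u_0=Pe^{-|x|^2/4}$ be as in part (ii). Then $\int Pu_0>0$, so
$m_k(u_0)\ne0$. We claim that the solution $v$ with datum $\eps u_0$ satisfies
\[
\Pi_{k-1}v=\Pi_{k-1}f(v)=0.
\]
For $k=0$ there is nothing to prove, and for $n=k=1$ the solution is odd. Let
$n\ge2$ and $k\ge1$. The rotation by $\pi/k$ in the $(x_1,x_2)$-plane reverses
the sign of $u_0$. By uniqueness, it also reverses the signs of $v$ and $f(v)$.
Every polynomial of degree less than $k$ is a sum of eigenfunctions of this
rotation with eigenvalues $e^{i\pi l/k}$, $|l|<k$. None of these equals $-1$, so
the corresponding moments vanish. This proves the claim.

Now \eqref{eq:gap}, \eqref{eq:lip} and Gronwall's inequality give
\[
\|v(s)\|_{X_k}\le C\eps e^{\gamma_ks}
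\exp\Bigl(C\int_0^s\|v\|_{X_k}^{p-1}\,d\sigma\Bigr).
\]
If $\gamma_k<0$ and $\eps$ is small, Lemma \ref{lem:boot} bounds $v$ for all
times. If $\gamma_k\ge0$, the same lemma and \eqref{eq:scale} bound $v$ up to
the time $\log\cL_k(A\eps)$, for a large constant $A$. This proves part (ii).
\qed

\section{Arbitrary small data: proof of Theorem \ref{thm:class}}

In this section $p_{k+1}<p\le p_k$, that is, $\gamma_{k+1}<0\le\gamma_k$. We
write $\|\cdot\|$ for the norm of $X_{k+1}$ and put
$\kappa_j:=\gamma_j-\frac14$. The norms $[\cdot]_{\kappa_j}$ are taken over
$[0,\infty)$.

\subsection{Construction of the nonlinear moments}

\begin{lemma}[Slowly growing solutions]
\label{lem:slow}
There are $\lambda_0,C>0$, depending only on $n$ and $p$, with the following
property. Let $-1\le j\le k$, and let $V\in C([0,\infty);C_0(\R^n))$ satisfy
$|V|\le\lambda\le\lambda_0$. Let $w\in C([0,\infty);X_{k+1})$ solve
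$w_s=Lw+Vw$. If $j\ge0$, assume also that $[w]_{\kappa_j}<\infty$. Then, for all
$s\ge0$,
\begin{align}
\|\Pi_jw(s)\|&\le C\lambda\|\Pi_j^\perp w(s)\|,\label{eq:slave}\\
\|w(s)\|&\le C\|\Pi_j^\perp w(0)\|\,
\exp\Bigl(\gamma_{j+1}s+C\int_0^s\|V\|_\infty\,d\sigma\Bigr).\label{eq:slow}
\end{align}
\end{lemma}

\begin{proof}
For $j=-1$, \eqref{eq:slave} is trivial. For $j\ge0$, the growth assumption and
\eqref{eq:back} give $e^{-sL}\Pi_jw(s)\to0$ as $s\to\infty$. Hence
\[
w=e^{sL}\Pi_j^\perp w(0)+\cG_{j,\infty}(Vw).
\]
By \eqref{eq:gap} and \eqref{eq:green-bound}, we have
$[w]_{\kappa_j}\le C\|\Pi_j^\perp w(0)\|$ if $\lambda_0$ is small, and
$\|\Pi_jw(0)\|\le C\lambda[w]_{\kappa_j}$. This is \eqref{eq:slave} at $s=0$. A
shift in time gives the general case. In particular
$\|w\|\le2\|\Pi_j^\perp w\|$. Duhamel's formula for $\Pi_j^\perp w$, together
with \eqref{eq:gap} and Gronwall's inequality, now gives \eqref{eq:slow}.
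\end{proof}

Fix a small $\eta>0$, depending only on $n$ and $p$, such that
$\lambda:=p(2\eta)^{p-1}\le\min\{\lambda_0,\frac14\}$. Two further smallness
conditions on $\lambda$ appear below; they involve only the constants in
\eqref{eq:green-bound} and in Lemmas \ref{lem:cone} and \ref{lem:slow}. Define
$\tilde f$ by
\[
\tilde f(0)=0,\qquad\tilde f'(u)=p\min\{|u|,2\eta\}^{p-1}.
\]
Then $\tilde f=f$ on $[-2\eta,2\eta]$, and all solutions of
\begin{equation}
g_s=Lg+\tilde f(g)
\label{eq:cut}
\end{equation}
are global. The difference of two solutions $g,\bar g$ of \eqref{eq:cut} solves
\eqref{eq:z} with
\begin{equation}
0\le V\le\min\bigl\{\lambda,\ p\max\{|g|,|\bar g|\}^{p-1}\bigr\}.
\label{eq:Vcut}
\end{equation}

Let $\phi\in X_{k+1}$ and $0\le j\le k$. If $\lambda$ is small, then by
\eqref{eq:green-bound} and the contraction principle the equation
\[
g_j=e^{sL}\Pi_j^\perp\phi+\cG_{j,\infty}\tilde f(g_j)
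\]
has a unique solution with $[g_j]_{\kappa_j}<\infty$. It is a Lipschitz function
of $\Pi_j^\perp\phi$, and $[g_j]_{\kappa_j}\le C\|\phi\|$. It solves
\eqref{eq:cut} with $\Pi_j^\perp g_j(0)=\Pi_j^\perp\phi$. By \eqref{eq:slow}, it
is the only solution of \eqref{eq:cut} with this property and finite
$[\cdot]_{\kappa_j}$. We define
\begin{equation}
\zeta_j:=\phi-g_j(0)
=\Pi_j\phi+\int_0^\infty e^{-sL}\Pi_j\tilde f(g_j(s))\,ds\in Y_j,
\qquad \cM_j(\phi):=m_j(\zeta_j).
\label{eq:zeta}
\end{equation}
The maps $\cM_j$ are Lipschitz. Since $m_j$ is injective on the
finite-dimensional space $Y_j$,
\[
|\cM_j(\phi)|\asymp\|\zeta_j\|_H\asymp d_j:=\|\zeta_j\|\le C\|\phi\|.
\]

Choose $\theta\in(0,p-1]$ with $(1+\theta)\kappa_j<\gamma_j$ for all $j\le k$.
Since $|\tilde f(u)|\le C|u|^{1+\theta}$, the integral in \eqref{eq:zeta} has
norm at most $C\|\phi\|^{1+\theta}$. This proves part (i) of the theorem.

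The equation $\cM_k(\phi)=0$ is equivalent to $\Pi_k\phi=\Pi_kg_k(0)$. The
right-hand side is a Lipschitz function of $\Pi_k^\perp\phi$. Hence
$\{\cM_k=0\}$ is a Lipschitz graph over $\{m_k=0\}$.

From now on $\|\phi\|\le\delta_0$, with $\delta_0$ small. Apply \eqref{eq:slow}
to $w=g_k$, and use \eqref{eq:Vcut}, $\gamma_{k+1}<0$ and Lemma \ref{lem:boot}.
This gives
\begin{equation}
\|g_k(s)\|\le C\|\phi\|e^{\gamma_{k+1}s}\le\eta\qquad(s\ge0).
\label{eq:gk}
\end{equation}
Thus $g_k$ solves the original equation $g_s=Lg+f(g)$. If $\cM_k(\phi)=0$, then
$g_k(0)=\phi$. In this case $T(\phi)=\infty$, and \eqref{eq:gk} gives the decay
estimate in part (ii). By uniqueness we also have $g_j=g_k$ for all $j$, so all
$\cM_j(\phi)$ vanish and \eqref{eq:two-sided} holds.

It remains to prove \eqref{eq:two-sided} when $\cM_k(\phi)\ne0$. Its right-hand
side is then finite, so this also completes part (ii).

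\subsection{The upper lifespan estimate}

By \eqref{eq:gk}, Proposition \ref{prop:key} applies with $g=g_k$,
$z_0=\zeta_k$ and $d=\|\zeta_k\|_H$. For the solution $v$ of \eqref{eq:v} it
gives a time $s_*$ with
\begin{equation}
\log(1+T(\phi))\le s_*+S_0,\qquad s_*\le\log\cL_k(cd_k).
\label{eq:exit}
\end{equation}
On $[0,s_*]$ we have $\|v-g_k\|_\infty\le\eta$. Therefore
$\|v\|_\infty\le2\eta$, and $v$ also solves \eqref{eq:cut} there. By
\eqref{eq:equiv}, $\|v-g_k\|_H\le C$. Together with \eqref{eq:gk}, this gives
$\|v\|\le C$ on $[0,s_*]$.

Let $j<k$ and $\zeta_j\ne0$. By \eqref{eq:Vcut}, Lemma \ref{lem:cone} applies to
$z=v-g_j$ on $[0,s_*]$. With $a=\|\Pi_jz\|_H$, it gives
\[
a(s)\ge cd_je^{\gamma_js},\qquad\|z\|\le Ca.
\]
On the other hand, \eqref{eq:slave} for $w=g_j$ gives
$\|\Pi_jg_j\|\le C\lambda\|g_j\|\le C\lambda(\|v\|+a)$. Hence
\[
a\le C\|\Pi_jv\|+C\|\Pi_jg_j\|\le C\|v\|+C\lambda a.
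\]
The last constant does not depend on $\eta$, so we may assume
$C\lambda\le\frac12$. Then $d_je^{\gamma_js_*}\le Ca(s_*)\le C$. Since
$\gamma_j>0$, this means $s_*\le\log\cL_j(cd_j)$. Combining these bounds with
\eqref{eq:exit} proves the upper estimate in \eqref{eq:two-sided}.

\subsection{The lower lifespan estimate}

Let $g_{-1}$ be the solution of \eqref{eq:cut} with datum $\phi$, and put
$g_{k+1}=0$. Accordingly, set $\zeta_{-1}=0$, $\zeta_{k+1}=\phi$ and
$d_{k+1}=\|\phi\|$. For $0\le j\le k+1$ define
\[
w_j:=g_{j-1}-g_j,\qquad B:=\sum_{j=0}^{k+1}\|w_j\|.
\]
Then $\|g_i\|\le B$ for $-1\le i\le k+1$. Each $w_j$ satisfies the hypotheses of
Lemma \ref{lem:slow} with index $j-1$. Its potential is at most $pB^{p-1}$, and
\[
\Pi_{j-1}^\perp w_j(0)=\Pi_{j-1}^\perp(\zeta_j-\zeta_{j-1})=\Pi_{j-1}^\perp\zeta_j.
\]
Summing \eqref{eq:slow} over $j$, we obtain
\[
B(s)\le\Lambda(s)\exp\Bigl(C\int_0^sB^{p-1}\,d\sigma\Bigr),\qquad
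\Lambda(s):=C\sum_{j=0}^{k+1}d_je^{\gamma_js}.
\]
Let $S=\min_{0\le j\le k}\log\cL_j(Ad_j)$. By \eqref{eq:scale} and
$\gamma_{k+1}<0$, both $\sup_{[0,S]}\Lambda$ and $\int_0^S\Lambda^{p-1}$ are as
small as we wish if first $A$ is large and then $\delta_0$ is small. Lemma
\ref{lem:boot} gives $\|g_{-1}\|\le2\Lambda\le2\eta$ on $[0,S)$. Thus $g_{-1}$
solves \eqref{eq:v} on this interval, and $\log(1+T(\phi))\ge S$. This finishes
the proof of Theorem \ref{thm:class}. \qed

\section{Zero mass: proof of Theorem \ref{thm:zero}}

In this section $\|\cdot\|$ is the norm of $X_2$. Let $i=1$ if
$\int x\,u_0\ne0$, and $i=2$ otherwise. By \eqref{eq:gap}, the linear solution
$v_0:=\eps e^{sL}u_0$ satisfies
\[
\|v_0(s)\|\le C\eps e^{\gamma_is},\qquad
\|f(v_0(s))\|\le C\eps^pe^{p\gamma_is}.
\]
Since $p\gamma_i-\gamma_0=\frac12\bigl(n+2-p(n+i)\bigr)$, case (i) of the
theorem corresponds to $p\gamma_i\ge\gamma_0$ and case (ii) to
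$p\gamma_i<\gamma_0$. In case (ii), a change of variables gives the absolutely
convergent integral
\begin{equation}
\int_0^\infty e^{-\gamma_0s}\int_{\R^n}f(v_0)\,dy\,ds=\eps^p\mu(u_0).
\label{eq:mu}
\end{equation}
In that case we also fix $\kappa\ne0$ with
$\max\{p\gamma_i,\gamma_1\}<\kappa<\gamma_0$ and put
$\chi(s):=\eps e^{\kappa s/p}$. Then $\eps e^{\gamma_is}\le\chi(s)$. For every
fixed $A>0$ and $S\le\log\cL_0(A\eps^p)$,
\begin{equation}
\sup_{[0,S]}\chi+\int_0^S\chi^{p-1}\,ds\longrightarrow0
\qquad\text{as }\eps\to0.
\label{eq:chi}
\end{equation}
This is clear if $\kappa<0$. If $\kappa>0$, it follows from
$\chi(S)^p\le\eps^p(A\eps^p)^{-\kappa/\gamma_0}$.

\subsection{The upper lifespan estimates}

In case (i) we have $p\le p_*<p_1$, and Theorem \ref{thm:moment} applies with
$k=1$.

In case (ii), fix an admissible $\eta$ in Proposition \ref{prop:key} with $k=0$.
Write $G_1=G(1,\cdot)$, so that $\Pi_0\phi=(\int\phi)\,G_1$, and put
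\[
d:=\tfrac12|\mu(u_0)|\,\|G_1\|_H\,\eps^p,\qquad S:=\log\cL_0(c_0d)+S_0.
\]
Consider the equation $h=\cG_{0,S}f(v_0+h)$ on the ball
$[h]_\kappa\le C_*\eps^p$. We have $[f(v_0)]_\kappa\le C\eps^p$. By
\eqref{eq:lip} and \eqref{eq:chi}, the Lipschitz constant of $h\mapsto f(v_0+h)$
on this ball tends to zero with $\eps$. Hence \eqref{eq:green-bound} gives a
solution $h$, if $C_*$ is large and $\eps$ is small.

The function $g=v_0+h$ solves $g_s=Lg+f(g)$ and satisfies $\|g\|\le C\chi$. By
\eqref{eq:chi}, condition \eqref{eq:small-g} holds for small $\eps$. Since
$[f(g)-f(v_0)]_\kappa=o(\eps^p)$, $\kappa<\gamma_0$ and $S\to\infty$, formulas
\eqref{eq:green} and \eqref{eq:mu} give
\[
z_0:=\eps u_0-g(0)=\int_0^Se^{-\gamma_0s}\,\Pi_0f(g)\,ds
=\eps^p\bigl(\mu(u_0)+o(1)\bigr)G_1.
\]
Thus $d\le\|z_0\|_H\le\delta$, and Proposition \ref{prop:key} yields
$T(\eps u_0)\le\cL_0(c\eps^p)$.

\subsection{The lower lifespan estimates}

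As in \cite{Torebek}, we estimate the linear solution and the Duhamel term
separately, so that the cancellation in $v_0$ is kept. With
$\bar\gamma:=\max\{\gamma_0,p\gamma_i\}$, we claim that
\begin{equation}
\Bigl\|\int_0^se^{(s-\sigma)L}f(v_0(\sigma))\,d\sigma\Bigr\|
\le C\eps^pe^{\bar\gamma s}.
\label{eq:picard}
\end{equation}
If $p\gamma_i\ne\gamma_0$, this follows from \eqref{eq:gap} with $j=-1$.
Otherwise $i=1$ and $p=p_*$. Then $\psi=\Pi_1u_0$ is an odd eigenfunction with
eigenvalue $\gamma_1$, and \eqref{eq:gap} and \eqref{eq:lip} give
\[
f(v_0(\sigma))=\eps^pe^{\gamma_0\sigma}\bigl(f(\psi)+O(e^{-\sigma/2})\bigr)
\quad\text{in }X_2.
\]
The function $f(\psi)$ is odd, so $\Pi_0f(\psi)=0$. The left-hand side of
\eqref{eq:picard} is therefore at most
\[
C\eps^p\int_0^s\bigl(e^{\gamma_1(s-\sigma)+\gamma_0\sigma}
+e^{\gamma_0s-\sigma/2}\bigr)\,d\sigma\le C\eps^pe^{\gamma_0s},
\]
as claimed.

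Put $w=v-v_0$ and $B=\|v_0\|+\|w\|$. By \eqref{eq:lip} and \eqref{eq:picard},
\[
\|w(s)\|\le C\eps^pe^{\bar\gamma s}
+C\int_0^se^{\bar\gamma(s-\sigma)}B^{p-1}\|w\|\,d\sigma.
\]
Gronwall's inequality gives the first hypothesis of Lemma \ref{lem:boot} with
\[
\Lambda(s)=C\bigl(\eps e^{\gamma_is}+\eps^pe^{\bar\gamma s}\bigr).
\]
In case (i) we have $\bar\gamma=p\gamma_1$ and take $S=\log\cL_1(A\eps)$. In
case (ii) we have $\bar\gamma=\gamma_0$ and take $S=\log\cL_0(A\eps^p)$. By
\eqref{eq:scale}, and by \eqref{eq:chi} in case (ii), the second hypothesis of
the lemma holds for large $A$ and small $\eps$. Hence $v$ stays bounded up to
the time $S$, and Theorem \ref{thm:zero} is proved. \qed

\begin{remark}[A datum with $\mu\ne0$]
Let $u_0=-\partial_1^2G(1,\cdot)$. Then $\mu(u_0)$ is a positive multiple of
$\int_0^\infty f(h)\,d\xi$, where $h(\xi)=(1-\xi^2)e^{-\xi^2/2}$. Since
$h''+\xi h'+3h=0$, the function $h'^2+3h^2$ decreases on $(0,\infty)$. At equal
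values of $|h|$, the slope $|h'|$ is thus larger where $h>0$ than where $h<0$.
It follows that
\[
D(r):=|\{\xi>0:h>r\}|-|\{\xi>0:h<-r\}|
\]
is increasing on $(0,-\min h)$ and positive on $[-\min h,1)$. Since
$\int_0^1D\,dr=\int_0^\infty h\,d\xi=0$, it changes sign exactly once, from
negative to positive. Therefore
$\int_0^\infty f(h)\,d\xi=\int_0^1pr^{p-1}D(r)\,dr>0$, and $\mu(u_0)>0$ for all
$n$ and $p$.
\end{remark}

\section{Conclusion and further remarks}

For $1<p\le1+2/n$, the fate of a small localized solution of
\eqref{eq:problem} is decided by finitely many numbers. If
$p_{k+1}<p\le p_k$, the solution is global exactly when its $\binom{n+k}{k}$
nonlinear moments of order at most $k$ vanish. Otherwise it blows up, and its
lifespan is the shortest of the scales $\cL_j(|\cM_j|)$, in the sense of
\eqref{eq:two-sided}. The exponents $p_k$ are thus the values at which the
codimension of the set of small global data jumps. In particular, no small
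solution in this class leaves a neighborhood of zero in similarity variables
and then settles on a nontrivial self-similar solution.

The maps $\cM_j$ with $j<k$ depend on the truncation level $\eta$, although
\eqref{eq:two-sided} holds for every sufficiently small $\eta$. The map $\cM_k$
does not depend on $\eta$ near the origin, because by \eqref{eq:gk} the
truncation does not affect $g_k$.

Two limitations should be noted. First, all the results concern small data. The
examples in \cite{CDW,Ghoul2} show that a nonzero moment does not force blow-up
at arbitrary amplitude. Second, for $n=1$ and $k\ge2$ there is no symmetry that
keeps the lower moments equal to zero, and we do not claim that the range in
Theorem \ref{thm:moment}(i) is optimal in that case. By Theorem
\ref{thm:class}, this is a question about which rays through the origin meet
the manifold of global data arbitrarily close to zero.

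\end{document}
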